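\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\title{A counting proof of the classification of Hamming maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent Jones proved that the Hamming graph $H(d,q)$ has an orientably regular embedding precisely when $q$ is a prime power $p^e$, and that for $q>2$ these embeddings are $\phi(q-1)/e$ explicit Cayley maps. We give a short proof by counting in the stabiliser of one maximal clique. It needs only Lagrange's theorem and the orbit-stabiliser theorem, in place of Frobenius's theorem, Singer cycles and the earlier classification for complete graphs. We also give a direct derivation of the Galois action on these maps.
\end{abstract}

{\bf MSC classification:} Primary 20B25, secondary 05C10, 05C25, 14H57.

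{\bf Keywords:} Hamming graph, orientably regular map, sharply $2$-transitive group.

\section{Introduction}

An embedding $\cal M$ of a connected graph in an oriented surface is {\sl orientably regular\/} if any arc (directed edge) can be moved to any other by the group ${\rm Aut}^+{\cal M}$ of orientation-preserving automorphisms. For complete graphs, such embeddings were constructed by Biggs~\cite{Big} and classified by James and Jones~\cite{JJ}. For the cubes $H(d,2)$ the classification was completed by Catalano, Conder, Du, Kwon, Nedela and Wilson~\cite{CCDKNW}. The Hamming graphs $H(d,q)$ with $q>2$ were settled by Jones~\cite{Jon}, who reports that Kwon independently settled the case of odd $q$. Our purpose is to give a simpler proof of Jones's theorem.

The proof in~\cite{Jon} quotes~\cite{JJ} for $d=1$. For $d\geq 2$ it shows that a subgroup of ${\rm Aut}^+{\cal M}$ is a Frobenius group on the $q^d$ vertices, obtains a regular normal subgroup from Frobenius's theorem, splits this into $d$ factors by an argument with normal $p$-subgroups, and identifies the factors with a field by means of Singer cycles. We work instead inside the stabiliser $L$ of a single maximal clique, a group of order $q(q-1)$. One count, applied first to centralisers in $L$ and then to the action of $L$ on the other coordinates, produces the translations directly. The argument is the same for all $d\geq 1$ and $q>2$, and no prime number appears until the field has been constructed.

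Some ingredients are borrowed. The normal form in Lemma~3.2, and the idea of restricting to a clique, are used by Jones and Kwon~\cite[Lemma~3.1]{JK} for non-orientable embeddings, where they lead to an appeal to the classification for complete graphs. Steps~1 and 4 in \S 4 are the classical treatment of finite sharply $2$-transitive groups, a subject going back to Jordan~\cite{Jor}; see~\cite[\S\S 3.4, 7.6]{DM}. The simplification comes from Steps~2 and 3, which pass from the clique to the whole graph. All of these arguments are given in full.

The Galois orbits and fields of definition of the maps are also found in~\cite{Jon}. In \S 6, which is not needed for the classification, we recover them by a change of basis.

\section{Construction of Hamming maps}

Let $Q$ be a set of size $q\geq 2$. The graph $H=H(d,q)$ has vertex set $Q^d$, two vertices being joined when they differ in exactly one place; its valency is $n=d(q-1)$. As usual~\cite{JS}, we specify an embedding in an oriented surface by a cyclic order of the neighbours of each vertex. Isomorphisms of maps are orientation-preserving, so they are the graph isomorphisms which respect these orders. Functions are composed from right to left.

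Suppose that $Q$ is the field $F_q$, and that $\omega$ generates its multiplicative group. The linear transformation
\begin{equation}
x:(v_1,\ldots,v_d)\mapsto(\omega v_d,v_1,\ldots,v_{d-1})
\end{equation}
is an automorphism of $H$ with $x^d(v)=\omega v$. In terms of the standard basis, it permutes the neighbours of $0$ in the cycle
\begin{equation}
e_1,\ldots,e_d,\;\;\omega e_1,\ldots,\omega e_d,\;\;\ldots,\;\;\omega^{q-2}e_1,\ldots,\omega^{q-2}e_d.
\end{equation}
The {\sl Hamming map\/} ${\cal H}(d,\omega)$ of~\cite{Jon} is the embedding whose cyclic order at each vertex $v$ is the translate of (2) by $v$. These orders are respected by all translations, and also by $x$, since $x(v+s)=x(v)+x(s)$. The translations and $x$ generate an arc-transitive group, so ${\cal H}(d,\omega)$ is orientably regular.

We will prove the following results of Jones.

\begin{thm}
For each $d\geq 1$, the graph $H(d,q)$ has an orientably regular embedding if and only if $q$ is a prime power. When $q>2$, every such embedding is isomorphic to some ${\cal H}(d,\omega)$.
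\end{thm}

\begin{thm}
Two Hamming maps ${\cal H}(d,\omega)$ and ${\cal H}(d,\omega')$ over $F_q$ are isomorphic if and only if some automorphism of $F_q$ takes $\omega$ to $\omega'$.
\end{thm}

If $q=p^e$ with $p$ prime, then $F_q$ has $e$ automorphisms, and only the identity fixes any of the $\phi(q-1)$ generators $\omega$. The two theorems therefore give:

\begin{cor}
For $q=p^e>2$ and $d\geq 1$, the orientably regular embeddings of $H(d,q)$ form $\phi(q-1)/e$ isomorphism classes.
\end{cor}

\section{Preliminaries for the classification}

A {\sl line\/} in {\sl direction\/} $i$ is a set of $q$ vertices obtained by varying the $i$-th coordinate and fixing the others. The lines are the maximal cliques of $H$, and each edge lies in exactly one of them.

For arbitrary $q$ we may name the symbols so that $Q=\{0\}\cup\langle\omega\rangle$, where $\langle\omega\rangle$ is an abstract cyclic group of order $q-1$ and $0a=a0=0$ for all $a\in Q$. Write $0$ also for the vertex $(0,\ldots,0)$, and $ae_i$ for the vertex with $a$ in place $i$ and $0$ elsewhere. Then (1) and (2) still make sense, and $x$ is still an automorphism of $H$, although $Q$ has as yet no addition.

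The first lemma is well known.

\begin{lemma}
An automorphism of $H$ is determined by its effect on $0$ and the neighbours of $0$. Moreover ${\rm Aut}\,H$ is the wreath product $S_q\wr S_d$.
\end{lemma}

\noindent{\sl Proof.} The neighbours of $0$ which are closer than $0$ to a vertex $v$ are the $v_ie_i$ with $v_i\neq 0$. They determine $v$, so an automorphism fixing $0$ and its neighbours is trivial. Any automorphism takes the $d$ lines through $0$ to the $d$ lines through some vertex. It therefore agrees on these lines, and hence everywhere, with an element of $S_q\wr S_d$. \hfill$\square$

\medskip

Thus ${\rm Aut}\,H$ permutes the $d$ directions. The kernel $B=S_q^d$ of this action consists of the automorphisms of the form $g:v\mapsto(g_1(v_1),\ldots,g_d(v_d))$.

Now let $\cal M$ be an orientably regular embedding of $H$, and let $G={\rm Aut}^+{\cal M}$. An element of $G$ fixing an arc fixes all neighbours of both its ends, so by connectedness it is trivial. Hence $G$ acts regularly on arcs, and each vertex stabiliser $G_v$ is cyclic, generated by the element which moves every neighbour of $v$ to its successor.

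\begin{lemma}
After relabelling the vertices, we may assume that the cyclic order of $\cal M$ at $0$ is $(2)$, and that $x\in G$.
\end{lemma}

\noindent{\sl Proof.} Let $r$ be the above generator of $G_0$, and $s$ a neighbour of $0$. Since $r$ permutes the $d$ lines through $0$ in a single cycle, their non-zero vertices form the $d$ sets
\[\{r^{kd+i-1}(s)\mid 0\leq k\leq q-2\}\qquad(i=1,\ldots,d).\]
Reorder the coordinates, and rename the non-zero symbols in each place, so that $r^{kd+i-1}(s)$ becomes $\omega^ke_i$. The cyclic order at $0$ is then (2), and $r=x$ by Lemma~3.1. \hfill$\square$

\section{Proof of Theorem 2.1}

Existence was shown in \S 2, and $2$ is a prime power, so let $q>2$ and let $\cal M$ be labelled as in Lemma~3.2. Let $L$ be the stabiliser in $G$ of the line $\ell=\{ae_1\mid a\in Q\}$. An element of $G$ taking one arc of $\ell$ to another must preserve $\ell$. Hence $L$ acts regularly on the arcs of $\ell$, and $|L|=q(q-1)$.

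Call a non-identity element of $L$ a {\sl rotation\/} if it fixes a vertex of $\ell$. This vertex is unique, and each vertex of $\ell$ has a stabiliser of order $q-1$ in $L$, so there are $q(q-2)$ rotations. Let $T$ be the set of the remaining $q$ elements of $L$. Then
\[\mbox{\sl a subgroup of $L$ of index at most $q-1$ which contains no rotation is equal to $T$,}\eqno(*)\]
since it lies in $T$ and has at least $q$ elements.

\medskip

\noindent{\bf Step 1.} {\sl $T$ is an abelian normal subgroup of $L$, acting regularly on $\ell$.}

Let $1\neq t\in T$. The conjugates of $t$ in $L$ lie in $T\setminus\{1\}$, so its centraliser $C_L(t)$ has index at most $q-1$. No rotation commutes with $t$, for otherwise $t$ would fix the unique vertex of $\ell$ fixed by that rotation. By $(*)$ we have $C_L(t)=T$ for every such $t$, so $T$ is an abelian subgroup. It is normal and regular on $\ell$ by its definition and its order.

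\medskip

\noindent{\bf Step 2.} {\sl $L\leq B$.}

Each $G_v$ is cyclic and transitive on the $d$ directions, so any of its elements which fixes one direction fixes them all. Thus $B$ contains every rotation, giving
\[|L\cap B|\geq q(q-2)+1=(q-1)^2>\tfrac12|L|\]
since $q>2$. By Lagrange's theorem, $L\cap B=L$.

\medskip

\noindent{\bf Step 3.} {\sl Elements of $T$ change only the first coordinate of a vertex.}

Let $2\leq i\leq d$. Each $g=(g_1,\ldots,g_d)\in L$ preserves $\ell$, so $g_i(0)=0$. For $a\neq 0$ the subgroup $U=\{g\in L\mid g_i(a)=a\}$ therefore has index at most $q-1$. If $g\in U$ fixes a vertex of $\ell$, then it also fixes the neighbour obtained by changing the $i$-th coordinate to $a$, so $g=1$. By $(*)$ we have $U=T$. As $a$ was arbitrary, $g_i=1$ for all $g\in T$.

\medskip

\noindent{\bf Step 4.} {\sl $Q$ is a field.}

Let $t_a$ be the element of $T$ taking $0$ to $ae_1$, and define addition in $Q$ by $t_{a+b}=t_at_b$. This makes $Q$ an abelian group with zero element $0$. The element $x^d:v\mapsto\omega v$ lies in $L$ and fixes $0$, so conjugation by it is an automorphism of $T$ taking $t_a$ to $t_{\omega a}$. Hence
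\[\omega(a+b)=\omega a+\omega b.\]
The same law then holds for every power of $\omega$, and trivially for $0$. So $Q$ is a field with multiplicative group $\langle\omega\rangle$, and in particular $q$ is a prime power.

\medskip

Finally, $t_a(be_1)=t_at_b(0)=(a+b)e_1$, so by Steps~2 and 3, $t_a$ is translation of $Q^d$ by $ae_1$. Since $x$ is linear, $x^{i-1}t_ax^{1-i}$ is translation by $ae_i$. Thus $G$ contains every translation. The cyclic order of $\cal M$ at each vertex $v$ is therefore the translate of (2) by $v$, that is, ${\cal M}={\cal H}(d,\omega)$. \hfill$\square$

\section{Proof of Theorem 2.2}

A field automorphism taking $\omega$ to $\omega'$, applied to every coordinate, is an isomorphism ${\cal H}(d,\omega)\to{\cal H}(d,\omega')$.

Conversely, let $f$ be such an isomorphism; we may assume that $q>2$. By arc-transitivity we may also assume that $f$ fixes $0$ and $e_1$. Comparing the cyclic orders at $0$ gives $f(\omega^ke_1)=(\omega')^ke_1$ for all $k$. Thus $f(ae_1)=\theta(a)e_1$, where $\theta$ is a multiplicative permutation of $F_q$ taking $\omega$ to $\omega'$.

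The set $T$ in \S 4 is defined by the map and the line $\ell$ alone, so $f$ conjugates the set $T$ of the first map to that of the second. In both maps $T$ consists of the $q$ translations $t_a:v\mapsto v+ae_1$, since these lie in $L$ and are not rotations. Evaluating at $0$ gives $ft_af^{-1}=t_{\theta(a)}$. Hence $\theta$ is also additive, so it is a field automorphism. \hfill$\square$

\section{Galois conjugacy}

The group ${\bf\Gamma}={\rm Gal}\,\overline{\bf Q}$ acts on maps through the coefficients of their Bely\u{\i} pairs; see~\cite{JW} for background. Put $\zeta_m=\exp(2\pi i/m)$. We use three general facts about an orientably regular map $\cal M$ of valency $n$, with $G={\rm Aut}^+{\cal M}$.

\begin{description}
\item[(a)] $G$ has {\sl standard generators\/} $x$ and $y$, where $x$ turns $\cal M$ one step about a vertex and $y$ reverses an incident edge. The triple $(G,x,y)$ determines $\cal M$ up to isomorphism~\cite{JS}.
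\item[(b)] If $\gamma\in{\bf\Gamma}$ takes $\zeta_n^j$ to $\zeta_n$, then ${\cal M}^\gamma$ is orientably regular with group $G$, and has standard generators $x^j$ and a conjugate of $y$. This is a form of Fried's branch cycle argument~\cite[Lemma~2.8]{Vol}. Indeed, $x^j$ has multiplier $\zeta_n^j$ at the chosen vertex, so after applying $\gamma$ it has multiplier $\zeta_n$, while $y$ remains a half-turn about some edge, and all such half-turns are conjugate.
\item[(c)] The Bely\u{\i} pair of $\cal M$ can be defined over its field of moduli, the fixed field of the stabiliser of $\cal M$ in $\bf\Gamma$; see~\cite{Her}, for example.
\end{description}

The following result is proved in~\cite[\S\S 8--9]{Jon} by characterising the Hamming maps through their groups, and then applying a theorem on Wilson's operations.

\begin{thm}
For fixed $d$ and $q=p^e$, the Hamming maps form one orbit of $\bf\Gamma$. Their minimal field of definition is the subfield of ${\bf Q}(\zeta_{q-1})$ fixed by $\zeta_{q-1}\mapsto\zeta_{q-1}^p$.
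\end{thm}

\noindent{\sl Proof.} The group $G$ of ${\cal H}(d,\omega)$ consists of the transformations $v\mapsto x^k(v)+w$. Since $-1$ is a power of $\omega$, it contains $y:v\mapsto e_1-v$, and $x,y$ are standard generators. By (b), ${\cal H}(d,\omega)^\gamma$ has standard generators $x'=x^j$ and $y':v\mapsto w-v$ for some $w$.

As $(x')^d$ is the scalar $\omega^j$, the span of $w,x'(w),\ldots,(x')^{d-1}(w)$ is invariant under $x'$ and $y'$. These generate the transitive group $G$, so the $d$ vectors form a basis of $F_q^d$. In this basis, $x'$ and $y'$ are given by the formulae for $x$ and $y$ with $\omega^j$ in place of $\omega$. By (a),
\[{\cal H}(d,\omega)^\gamma\cong{\cal H}(d,\omega^j).\]
Every unit mod~$(n)$ occurs as $j$, and hence so does every unit mod~$(q-1)$, so the maps form one orbit. By Theorem~2.2, $\gamma$ fixes ${\cal H}(d,\omega)$ exactly when $j$ is congruent to a power of $p$ mod~$(q-1)$. The field of moduli is therefore as stated, and (c) completes the proof. \hfill$\square$

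\end{document}
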